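# Convergent strong-coupling solution of the bosonic dynamical mean-field theory for all interactions and temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linked-cluster expansion of the bosonic dynamical mean-field theory (B-DMFT), with its static part resummed, converges to the exact solution of the impurity problem. It suffices that the integrated hybridization function times the local transverse susceptibility lies below a numerical constant. This constant does not depend on the interaction, chemical potential, condensate field or temperature, and no cutoff in the occupation number is needed. On Bethe lattices with coordination number $z$ above a fixed $z_0$, the expansion yields a stable normal or a superfluid solution of the B-DMFT equations at every point of the phase diagram. At a given condensate field, the relative error of the $N$th-order solver is $O((z_0/z)^{N+1})$. For the $z=\infty$ Bethe lattice we show that every superfluid fixed point which exact iteration can reach from the atomic limit lies on the unphysical sheet of the Hilbert transform. The derivations rest on a Lee–Yang property of the impurity problem.

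## I. Introduction

Bosonic atoms in optical lattices realize the bosonic Hubbard model, in which hopping and local repulsion compete to produce superfluid and Mott insulating phases [1,2]. The bosonic dynamical mean-field theory (B-DMFT) [3–5] reduces this model to a single site coupled to a condensate and to a bath of normal bosons. The single-site problem has been solved numerically by exact diagonalization [4] and by quantum Monte Carlo [5].

Kauch, Byczuk, and Vollhardt [6] obtained an analytical solution from a linked-cluster expansion (LCE) in the hybridization function. They kept the first order in the Green function and judged the accuracy by comparison with numerical data. They also left two questions open. Is there a renormalized expansion which applies at all temperatures and interaction strengths? And is the loss of the superfluid solution, which they met on the $z=\infty$ Bethe lattice, caused by their approximation or by the B-DMFT?

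The non-crossing approximation [7] and the self-energy functional theory [8] have since been extended to lattice bosons, but neither comes with an error bound. Rigorous work has treated the fermionic DMFT with an approximate solver [9], the static mean-field limit of the Bose–Hubbard model [10], and analyticity in spin-boson models, whose impurity has two levels [11]. To our knowledge, neither convergence of the LCE uniformly in the parameters nor the existence of superfluid solutions with the exact solver has been proved.

In this paper we address both questions. We prove that a renormalized LCE converges in a domain which is uniform in all parameters and optimal up to a constant factor (Theorem 1). We use it to solve the self-consistency equations on Bethe lattices of large finite connectivity, with error bounds at every order (Theorem 2). We then show that the $z=\infty$ equations are defective even with an exact solver (Theorem 3).

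The main tool is a Lee–Yang theorem in the condensate source. It adapts the methods of Suzuki and Fisher, Lieb and Sokal, and Borcea and Brändén [12,13], which have recently been applied to qubit Hamiltonians [14]. The idea of deducing Gaussian bounds from such a theorem is due to Newman [15]. We combine it with a chessboard estimate [16] and a polymer expansion in imaginary time [17,18].

Section II introduces the expansion and proves its convergence. Section III applies it to Bethe lattices, and Sec. IV summarizes the results and their limits. A spectral estimate is derived in the Appendix.

## II. Cumulant expansion in the bosonic dynamical mean-field theory

We consider the Hamiltonian

$$H=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum_iV(n_i),\qquad V(n)=\tfrac U2n(n-1)-\mu n, \tag{1}$$

with $U>0$, at temperature $T=1/\beta>0$. We put $J=zt$. Throughout, $A\lesssim B$ means $A\le cB$ with a numerical constant $c$, which may change from line to line.

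### A. Local action of the B-DMFT

With the Nambu spinor $\mathbf b=(b,b^*)^{\mathsf T}$, the local action is

$$S_{\rm loc}=\int_0^\beta\! d\tau\,[b^*\partial_\tau b+V(n)-\tilde h(b+b^*)]-\frac12\iint d\tau\, d\tau'\,\mathbf b^\dagger(\tau)\Delta(\tau-\tau')\mathbf b(\tau'). \tag{2}$$

Here $\Delta_{22}(\tau)=\Delta_{11}(-\tau)$, and $\Delta_{12},\Delta_{21}$ are even. Physical hybridizations are real, with $\Delta_{12}=\Delta_{21}$. The order parameter and the connected Green function are

$$\phi=\langle b\rangle,\qquad C(\tau)=\langle T_\tau\mathbf b(\tau)\mathbf b^\dagger(0)\rangle-\langle\mathbf b\rangle\langle\mathbf b^\dagger\rangle . \tag{3}$$

Our $C$ and $\Delta$ have the opposite sign to the Green function and hybridization of Ref. [6]. For a symmetric density of states $N_0$, the self-consistency equations are [5,6]

$$C(i\omega_n)=\int d\epsilon\,N_0(\epsilon)\,[\Gamma(i\omega_n)-\epsilon]^{-1},\qquad \Gamma=C^{-1}+\Delta, \tag{4}$$

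$$\tilde h=(J-\Delta_\parallel)\phi,\qquad \Delta_\parallel=\int_0^\beta d\tau\,(\Delta_{11}+\Delta_{12}). \tag{5}$$

A normal solution ($\phi=0$) is stable against condensation if $\Gamma_{11}(i\omega_n=0)\ge J$.

The partition function $Z$ is defined by its series in $\tilde h$ and $\Delta$. For bounded $\Delta$ this series converges absolutely. Indeed, $b$ and $b^\dagger$ have nonnegative matrix elements in the occupation basis. Replacing every entry of $\Delta$ by $\sup|\Delta|$ therefore gives a majorant, which is a Gaussian average over $x$ of

$$\operatorname{Tr}e^{-\beta[V-(|\tilde h|+x)(b+b^\dagger)]}.$$

Since $b+b^\dagger\le2\sqrt{n+1}$, the logarithm of this trace grows at most like $(|\tilde h|+|x|)^{4/3}$, and the average is finite.

We use the norm

$$\|\Delta\|=\int_0^\beta d\tau\sum_{\alpha\alpha'}|\Delta_{\alpha\alpha'}(\tau)|,$$

which is submultiplicative under convolution. Estimates in this norm are proved for bounded $\Delta$ and extend by continuity.

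### B. Renormalized cumulant expansion

We expand around

$$H_0=V(n)-h(b+b^\dagger),\qquad h\ge0,$$

with action $S_0$ and averages $\langle\cdots\rangle_0$. Let $\phi_0=\langle b\rangle_0$ and $a=b-\phi_0$. If $\tilde h=h-\Delta_\parallel\phi_0$, then up to a constant

$$S_{\rm loc}=S_0-\frac12\iint d\tau\, d\tau'\,\mathbf a^\dagger(\tau)\Delta(\tau-\tau')\mathbf a(\tau'). \tag{6}$$

For complex $\Delta$ we take Eq. (6) as the definition of the action. Expanding in $\Delta$ at fixed $h$ gives the cumulant series

$$C=\sum_{n\ge0}C^{(n)},\qquad \phi=\phi_0+\sum_{n\ge1}\phi^{(n)}.$$

The only renormalization is the absorption of the static term $\Delta_\parallel\phi_0$ into $h$. In the normal phase, truncation at $n=1$ is exactly the solver of Ref. [6].

The scale of the expansion is set by the quadrature $Y=i(b^\dagger-b)$ through

$$\mathcal Y(\tau)=\langle T_\tau Y(\tau)Y(0)\rangle_0,\qquad \chi=\frac12\int_0^\beta\mathcal Y\,d\tau,\qquad \sigma^2=\mathcal Y(0). \tag{7}$$

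Rotating the phase of $h$ shows that $\chi=\phi_0/h$ for $h>0$. By its spectral representation, $\mathcal Y$ is symmetric about $\beta/2$ and nonincreasing on $[0,\beta/2]$.

**Theorem 1.** *There is a numerical constant $K\ge1$ with the following property. For all $U>0$, real $\mu$, $h\ge0$, $T>0$, and all complex $\Delta$ with*

$$q:=K\chi\|\Delta\|\le1,$$

*the partition function does not vanish. In this ball $C$ and $\phi$ are analytic in $\Delta$, with $\|C\|\le K\chi$ and $|\phi-\phi_0|\le K\phi_0$. Consequently,*

$$\|C^{(n)}\|\le K\chi\,q^n\quad(n\ge0),\qquad|\phi^{(n)}|\le K\phi_0\,q^n\quad(n\ge1). \tag{8}$$

The condition on $\Delta$ is optimal up to the value of $K$. For $h=0$, $\mu<0$ and $U\to0$ one has $\chi=1/|\mu|$, and $C_{11}(i\omega_n=0)$ develops a pole at $\chi\int\Delta_{11}\,d\tau=1$.

### C. Lee–Yang property of the impurity

Assign to each variable of a polynomial either the open upper or the open lower half-plane. We call the polynomial *stable* if it has no zero when every variable lies in its half-plane, or if it vanishes identically. Locally uniform limits of such polynomials are also called stable. We use three known facts [12,13,19].

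- **(S1)** Stability is preserved by products, by identifying variables of the same half-plane, and by giving a variable a real value.
- **(S2)** The operator $\exp(c\,\partial_x\partial_y)$ preserves stable polynomials if $c\le0$ and $x,y$ have the same half-plane ($x=y$ is allowed). It also does so if $c\ge0$ and they have opposite half-planes.
- **(S3)** For $\varepsilon>0$, the polynomial $F(u)=\sum_{n\le p}\binom pn e^{-\varepsilon V(n)}(u/p)^n$ has only negative zeros. This is Laguerre's theorem that $e^{-cn^2}$, $c>0$, is a multiplier sequence.

Let $\mathcal P$ be the closed convex cone of physical kernels with

$$\Delta_{11}(\tau)\ge0\ge\Delta_{12}(\tau)\quad\text{for all }\tau .$$

**Lemma 1.** *Let $\Delta\in\mathcal P$ be bounded. In Eq. (2) replace $\tilde h(b+b^*)$ by $\eta b^*+\bar\eta b$, and insert finitely many factors $e^{\zeta_jb^\dagger(\tau_j)}$ and $e^{\bar\zeta_kb(\tau_k')}$. Then $Z$ is stable when all sources of $b^\dagger$ are assigned one half-plane and all sources of $b$ the other.*

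*Proof.* Divide $[0,\beta]$ into slices of length $\varepsilon$. Represent slice $j$ by $(1+\eta_jb^\dagger)D(1+\bar\eta_jb)$. Here $D$ is diagonal, with entries $e^{-\varepsilon V(n)}p!/[(p-n)!\,p^n]$ for $n\le p$ and zero otherwise.

Encode an operator $A$ by its kernel $\langle0|e^{xb}Ae^{yb^\dagger}|0\rangle$. The kernel of slice $j$ is

$$(1+\eta_jx_j)\,F(x_jy_j)\,(1+\bar\eta_jy_j).$$

Put $x_j,\bar\eta_j$ in the upper and $y_j,\eta_j$ in the lower half-plane. A product of two numbers from opposite half-planes is never a negative real number, so the kernel is stable by (S3). The exponential insertions are limits of products of linear factors of the same form.

Operator products and the trace are obtained by applying $\prod_j\exp(\partial_{y_j}\partial_{x_{j+1}})$, with cyclic indices, and setting all $x_j=y_j=0$. The hybridization, averaged over slices, acts as

$$\exp\Big\{\varepsilon^2\sum_{ij}\big[\Delta_{11}\partial_{\eta_i}\partial_{\bar\eta_j}+\tfrac12\Delta_{12}(\partial_{\eta_i}\partial_{\eta_j}+\partial_{\bar\eta_i}\partial_{\bar\eta_j})\big]\Big\}.$$

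All these operations preserve stability by (S1) and (S2). Finally set $\eta_j=\varepsilon\eta$ and $\bar\eta_j=\varepsilon\bar\eta$, and let $p\to\infty$ and then $\varepsilon\to0$. The series converges term by term and is dominated as in Sec. II A. Since all coefficients are real, the two half-planes may be interchanged. ∎

The next lemma is an inequality of Szász type [13,20]. We derive it in the form needed here.

**Lemma 2.** *Let $f$ be real and stable, with all variables in the upper half-plane and $f(0)=1$. Put $g_j=\partial_j\ln f(0)$ and $Q_{jk}=-\partial_j\partial_k\ln f(0)$. Then $Q_{jk}\ge0$, and for all complex $\zeta$*

$$|f(\zeta)e^{-g\cdot\zeta}|\le\exp\Big(8\sum_{jk}Q_{jk}|\zeta_j||\zeta_k|\Big). \tag{9}$$

*Proof.* It suffices to treat polynomials. Write $\zeta=x+iy$ and $v_j=|\zeta_j|$, and assume $v_j>0$ by continuity. The polynomial

$$u\mapsto f\big(x+i(v+y/2)+u(v-y/2)\big)$$

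has no zero in the upper half-plane. Its modulus at $u=-i$ is therefore at most that at $u=i$, so $|f(x+iy)|\le|f(x+2iv)|$.

The functions $G_j=\partial_j\ln f$ have $\operatorname{Im}G_j\le0$ when all variables lie in the upper half-plane. Hence the real rational function $G_j(uv)$ has the representation

$$G_j(uv)=g_j-\int\frac{u}{1+ku}\,d\nu_j(k),$$

where $\nu_j$ is a positive measure of mass $(Qv)_j$. As $v>0$ is arbitrary, $Q_{jk}\ge0$. Moreover $|G_j(2iv)-g_j|\le2(Qv)_j$.

The function $u\mapsto G_j(2iv+ux)$ has nonpositive imaginary part for $|u|<2$. By Carathéodory's inequality, on $[0,1]$ it differs from its value at $u=0$ by at most $2|\operatorname{Im}G_j(2iv)|\le4(Qv)_j$. Integrating over $u$ gives

$$\ln|f(x+2iv)|\le\ln|f(2iv)|+g\cdot x+6\,v\cdot Qv .$$

Finally, $f(uv)=\prod_l(1+k_lu)$ with real $k_l$ and $\sum_lk_l^2=v\cdot Qv$. Thus $\ln|f(2iv)|\le2\,v\cdot Qv$. ∎

Reversing the sign of the sources of $b^\dagger$ brings Lemma 1 into the form required by Lemma 2. The entries of $Q$ are then values of $C_{11}$ and $-C_{12}$. For real $\tilde h$ and $Z\ne0$ we obtain

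$$\Delta\in\mathcal P\ \Longrightarrow\ C\in\mathcal P,\qquad\text{and hence}\qquad\sum_{\alpha\alpha'}|C^{(0)}_{\alpha\alpha'}(\tau)|=\mathcal Y(\tau). \tag{10}$$

### D. Convergence of the expansion

Let $E_0$ be the ground state energy of $H_0$, and put

$$\theta=\operatorname{Tr}e^{-\beta(H_0-E_0)},\qquad\Xi=\beta\sigma^2/\chi .$$

The following lemma, proved in the Appendix, says that $\chi/\sigma^2$ is the longest relevant time scale of $H_0$.

**Lemma 3.** *There is a numerical constant $c_1$ such that $\Xi\ge c_1$ implies $\theta-1\le e^{-\Xi/c_1}$.*

We now prove Theorem 1 in four steps.

*Step 1: time blocks.* Fix a small numerical $\delta\le1/e$, to be chosen in Step 3, and let $c_2=c_1\ln(1/\delta)$. If $\Xi\ge2c_2$, let $M$ be the largest even integer not exceeding $\Xi/c_2$. Otherwise let $M=1$. Divide the time circle into $M$ blocks of length $L=\beta/M$. Then

$$L\sigma^2\le2c_2\chi,\qquad\text{and}\qquad(\theta-1)^{1/M}\le\delta\ \text{ if }M\ge2 . \tag{11}$$

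*Step 2: a single block.* Let $M\ge2$, and let $\|\cdot\|_M$ be the Schatten norm. Let $B$ be the evolution under $H_0-E_0$ across one block, with $k\ge1$ insertions of $a$ or $a^\dagger$ at given interior times. Replace the insertions by $e^{\zeta_ja}$ or $e^{\zeta_ja^\dagger}$ with $|\zeta_j|=r$, and call the result $B(\zeta)$.

The quantity $\theta^{-1}\operatorname{Tr}[B(\zeta)^\dagger B(\zeta)]^{M/2}$ is a thermal average of exponentials, with total source strength $kr$ in each block. By Eqs. (9) and (10) and the monotonicity of $\mathcal Y$,

$$\|B(\zeta)\|_M^M\le\theta\exp\big[8M(kr)^2(3\sigma^2+2\chi/L)\big].$$

The term $3\sigma^2$ accounts for a block and its two neighbors, and $2\chi/L$ for all other blocks. Cauchy's formula with $r^2=L/(k\chi)$, together with Eq. (11), gives

$$\|B\|_M\le2(ck\chi/L)^{k/2}.$$

A standard Gaussian variable $\xi$ satisfies $\mathbb E|\xi|^k\ge(k/c)^{k/2}$. There is therefore a constant $K_0\ge1$, depending only on $\delta$, such that

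$$\|B\|_M\le\delta\,\lambda^k\,\mathbb E|\xi|^k,\qquad\lambda^2=K_0\chi/L. \tag{12}$$

For a block without insertions write $e^{-L(H_0-E_0)}=P+B$, where $P$ projects on the ground state. By Eq. (11), this $B$ obeys Eq. (12) with $k=0$.

For $M=1$, Eq. (9) gives the bound (12) directly for the thermal average of $k\ge1$ insertions.

*Step 3: polymers.* Assume $K_0\chi\|\Delta\|\le\frac12$. Add time-dependent sources $\eta,\bar\eta$ for $a^\dagger,a$, with

$$\|\eta\|_\infty:=\sup|\eta|+\sup|\bar\eta|\le1/(\lambda L).$$

Also insert one factor $1+\zeta a^\sharp(\tau_0)$, where $a^\sharp$ is $a$ or $a^\dagger$ and $|\zeta|\le1/\lambda$. Expand in all these terms.

Call a block active unless it carries $P$. Join two active blocks if they are neighbors or are connected by a $\Delta$ line. The connected components are the polymers. Since $P$ has rank one, the trace factorizes into polymer weights $W(X)$. The only constraint between polymers is that they neither overlap nor touch.

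For blocks $i,j$ define

$$D_{ij}=\lambda^2\int_id\tau\int_jd\tau'\sum_{\alpha\alpha'}|\Delta_{\alpha\alpha'}(\tau-\tau')| ,$$

so that $\sum_jD_{ij}=K_0\chi\|\Delta\|\le\frac12$. By Hölder's inequality and Eq. (12), we may bound $W(X)$ by giving each block of $X$ a factor $\delta$ and replacing every insertion in block $i$ by $\lambda|\xi_i|$. The $\xi_i$ are independent standard Gaussians.

The sources then contribute at most $e^{2|\xi_i|}$ per block. Select a spanning tree of $X$, and use $e^x-1\le xe^x$ on its $\Delta$ edges. All remaining lines sum to at most

$$\exp\Big(\tfrac12\sum_{ij}D_{ij}|\xi_i\xi_j|\Big)\le\exp\Big(\tfrac14\sum_i\xi_i^2\Big).$$

Thus

$$|W(X)|\le\mathbb E\prod_{i\in X}\delta e^{\xi_i^2/4+2|\xi_i|}\sum_{\text{trees on }X}\ \prod_{(ij)}\big(A_{ij}+D_{ij}|\xi_i\xi_j|\big), \tag{13}$$

where $A_{ij}=1$ for neighboring blocks and $A_{ij}=0$ otherwise.

Summing over rooted trees by depth gives $\sum_{X\ni i}e^{|X|}|W(X)|\le\sup_n\mathbb EF_n$, where $F_0=0$ and

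$$F_{n+1}(\xi)=e\delta\exp\Big[\tfrac14\xi^2+2|\xi|+2\,\mathbb EF_n+\tfrac12|\xi|\,\mathbb E(|\xi|F_n)\Big].$$

Choose $\delta$ so that

$$e^2\delta\,\mathbb E\big[(1+|\xi|)e^{\xi^2/4+3|\xi|}\big]\le\tfrac13 .$$

By induction, $\mathbb E[(1+|\xi|)F_n]\le\frac13$ for all $n$. A polymer $X$ excludes only polymers meeting a set of at most $3|X|$ blocks. Hence

$$\sum_{X'\text{ incompatible with }X}e^{|X'|}|W(X')|\le|X| .$$

This is the Kotecký–Preiss criterion [17], and it implies that the partition function is nonzero. For $M=1$ the same conclusion follows from $|Z/Z_0-1|\le\delta\,\mathbb Ee^{\xi^2/4+2|\xi|}<1$.

*Step 4: observables.* We have shown that $1+\zeta\langle a^\sharp(\tau_0)\rangle_\eta\ne0$ for all $|\zeta|\le1/\lambda$. Therefore

$$|\langle a^\sharp(\tau_0)\rangle_\eta|\le\lambda\qquad\text{for }\|\eta\|_\infty\le1/(\lambda L). \tag{14}$$

Differentiate with respect to the source. Cauchy's estimate bounds the $L^1$ norm of each entry of $C$ by $\lambda^2L=K_0\chi$, so $\|C\|\le4K_0\chi$.

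If $\phi_0\ge\lambda/(4K_0)$, Eq. (14) gives $|\phi-\phi_0|\le4K_0\phi_0$. Otherwise $h=\phi_0/\chi<1/(4\lambda L)$. In that case let $\eta_*$ be the static source which cancels all terms of the action linear in $b$ and $b^*$. It satisfies $\|\eta_*\|_\infty\le2h+\phi_0\|\Delta\|\le3h$, so it lies in the domain of Eq. (14). At $\eta_*$ the symmetry $b\to-b$ forces $\langle b\rangle=0$. The Schwarz lemma along the line through $\eta_*$ then gives

$$|\phi|\le2\lambda\cdot3h\lambda L=6K_0\phi_0 .$$

The bounds on $C$ and $\phi$ thus hold with $K=6K_0+1$. Equation (8) is Cauchy's estimate for their Taylor coefficients. ∎

## III. Application of the linked-cluster expansion to Bethe lattices

### A. Bethe lattice with finite coordination number

The cavity recursion on the Bethe lattice reads

$$C^{-1}=\Gamma-zt^2C_{\rm cav},\qquad C_{\rm cav}^{-1}=\Gamma-(z-1)t^2C_{\rm cav}.$$

Eliminating $\Gamma$ and $C_{\rm cav}$ turns Eq. (4) into

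$$\Delta=R(C)=\frac{z}{2C}\Big(\sqrt{1+4t^2C^2}-1\Big)=zt^2C-zt^4C^3+\cdots . \tag{15}$$

The coefficients are Catalan numbers, up to sign and the factor $z$. For $t\|C\|\le\frac14$ the series converges in norm, and $R$ has Lipschitz constant at most $2zt^2=2J^2/z$.

Let $C_N$ and $\phi_N$ denote the LCE truncated at order $N$. The value $N=\infty$ denotes the exact solver.

**Theorem 2.** *Let $z\ge z_0:=256K^3$, and let $U,T>0$ and $\mu$ be arbitrary.*

*(a) Fix $h\ge0$ with $J\chi(h)\le2$. For every $N\le\infty$, the iteration $\Delta\mapsto R(C_N[\Delta])$ is a contraction of the ball $q\le\frac12$, with ratio at most $z_0/(2z)$. Its fixed points $\Delta_N$ satisfy*

$$\begin{aligned}\|C_N[\Delta_N]-C[\Delta_\infty]\|&\le4K\chi\Big(\frac{z_0}{16z}\Big)^{N+1},\\ |\phi_N[\Delta_N]-\phi[\Delta_\infty]|&\le4K\phi_0\Big(\frac{z_0}{16z}\Big)^{N+1}.\end{aligned}\tag{16}$$

*(b) For at least one such $h$, the kernel $\Delta_\infty$ solves both Eqs. (4) and (5), and the solution is either normal and stable, or superfluid with $\phi>0$.*

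*Proof.* (a) Equation (8) gives $\|C_N\|\le2K\chi$ for $q\le\frac12$, and $\|C_N\|\le4K\chi$ for $q\le\frac34$. By Cauchy's estimate, on the smaller ball $C_N$ has Lipschitz constant at most $16K^2\chi^2$. In the same way, that of $\phi_N$ is at most $16K^2\chi\phi_0$.

We have $t\|C_N\|\le4K/z\le\frac14$. The image of the ball therefore satisfies

$$q\le4K^2(J\chi)^2/z\le16K^2/z\le z_0/(16z).$$

The contraction ratio is at most $32K^2(J\chi)^2/z\le z_0/(2z)\le\frac12$. The iteration preserves physical kernels, so the fixed points are physical.

Let $d$ be the first difference in Eq. (16), and let $q$ refer to $\Delta_\infty$. Then $\|\Delta_N-\Delta_\infty\|\le2J^2d/z$. Adding the tail of the series gives $d\le2K\chi q^{N+1}+d/2$, which proves the first bound. The second difference is at most $2K\phi_0q^{N+1}+\phi_0d/(2\chi)$, which proves the second.

(b) The eigenvalues of $C(i\omega_n)$ lie in the disc $|c|\le4K/(zt)$. On this disc $|c^{-1}+R(c)|>2t\sqrt z$, which is outside the band. Equation (4) holds with $\Delta=R(c)$ near $c=0$, and hence on the whole disc by analyticity. Thus $\Delta_\infty$ lies on the physical sheet and solves Eq. (4).

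It remains to satisfy Eq. (5). By Eq. (10),

$$\frac{d\phi_0}{dh}=\int(C^{(0)}_{11}+C^{(0)}_{12})\,d\tau\le\chi ,$$

so $\chi(h)=\phi_0/h$ is nonincreasing. It tends to zero as $h\to\infty$, since $\phi_0=O(h^{1/3})$ by Eq. (A6). The admissible fields therefore form a half-line $[h_1,\infty)$, on which $\Delta_\infty$ depends continuously on $h$.

For $h>0$, Eq. (5) is equivalent to $\rho(h)=1$, where

$$\rho(h)=\frac{(J-\Delta_\parallel)\phi}{\tilde h}=J\chi\,\frac{\phi}{\phi_0}\,\frac{1-\Delta_\parallel/J}{1-\chi\Delta_\parallel}. \tag{17}$$

The bounds in (a) give $|\phi/\phi_0-1|\le2Kq\le\frac18$, $|\Delta_\parallel|/J\le\frac1{32}$ and $\chi|\Delta_\parallel|\le\frac1{16}$. Hence $\frac34J\chi\le\rho\le\frac54J\chi$, and $\rho\to0$ as $h\to\infty$.

If $h_1>0$, then $J\chi(h_1)=2$ and $\rho(h_1)\ge\frac32$. By continuity $\rho=1$ at some $h>h_1$, and this is a superfluid solution.

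If $h_1=0$, then $h=0$ gives a normal solution, which has $\Delta_{12}=0$ by uniqueness and gauge symmetry. In the limit $h\to0$,

$$\rho(0)=(J-\Delta_\parallel)\,C_{11}(i\omega_n=0).$$

The condition $\rho(0)\le1$ is precisely $\Gamma_{11}(i\omega_n=0)\ge J$. If it holds, the normal solution is stable. If it fails, there is again a root of $\rho=1$ with $h>0$. ∎

The same $z_0$ thus serves in the Mott lobes, on both sides of their boundaries, and in the weakly interacting superfluid, at any filling and temperature.

### B. The Bethe lattice with $z=\infty$

Here $N_0$ is the semicircle on $[-2t,2t]$, and $t$ denotes the rescaled hopping. Reference [6] uses the limit of Ref. [3], in which the condensate couples with the same rescaled amplitude. Equation (4) implies the first of the following equations, and the second replaces Eq. (5):

$$\Delta=t^2C,\qquad\tilde h=t\phi. \tag{18}$$

The scaling behind this limit was questioned on other grounds in Ref. [5].

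The equation $\Delta=t^2C$ does not distinguish the two sheets of the Hilbert transform. At zero frequency, $C$ and $\Gamma$ are both diagonal in the basis $(1,\pm1)$. Equation (4) therefore requires that

$$\chi_\perp=\int_0^\beta(C_{11}-C_{12})\,d\tau$$

be a value of the Hilbert transform of the semicircle at a real argument. This means

$$t|\chi_\perp|\le1. \tag{19}$$

By Eq. (10), the exact iteration of Eq. (18) maps $\mathcal P$ into itself, also with linear damping. Every fixed point reached from the atomic limit, or from any other initial guess in $\mathcal P$, lies in $\mathcal P$.

**Theorem 3.** *Let $\Delta\in\mathcal P$ be bounded, $\tilde h>0$ and $Z\ne0$. Then*

$$\chi_\perp\ge\phi/\tilde h, \tag{20}$$

*with strict inequality unless $\Delta_{12}=0$. Every solution of Eq. (18) with bounded $\Delta\in\mathcal P$ and $\phi\neq0$ has $t\chi_\perp>1$. It therefore violates Eq. (4), for all $U$, $\mu$ and $T$.*

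*Proof.* Consider the static sources $\eta=w$ and $\bar\eta=\tilde h^2/w$, and put

$$f(w)=\langle b\rangle=T\,\partial_{\bar\eta}\ln Z .$$

For $\operatorname{Im}w>0$ the two sources lie in opposite half-planes. By Lemma 1, $f$ is then analytic with $\operatorname{Im}f\ge0$. It is also odd, and real and regular near $w=\tilde h$. Its Nevanlinna representation is therefore

$$\frac{f(w)}w=\alpha+\int_0^\infty\frac{d\nu(x)}{x^2-w^2},$$

with $\alpha\ge0$ and a positive measure $\nu$ which has no mass near $\tilde h$.

The right-hand side has a nonnegative derivative at $w=\tilde h$. On the other hand, $f(\tilde h)=\phi$ and

$$f'(\tilde h)=(\partial_\eta-\partial_{\bar\eta})\langle b\rangle=\chi_\perp .$$

This proves Eq. (20).

Equality requires $\nu=0$, that is, $f=\alpha w$. The symmetry $\eta\leftrightarrow\bar\eta$ then gives $\langle b^\dagger\rangle=\alpha\tilde h^2/w$, and so

$$\frac{d\ln Z}{dw}=\beta\Big(\langle b^\dagger\rangle-\frac{\tilde h^2}{w^2}\langle b\rangle\Big)=0 .$$

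Now consider the coefficient of $w^2$ in the Laurent series of $Z$. By conservation of particle number, each of its terms contains one more vertex $\Delta_{12}bb$ than vertices $\Delta_{12}b^*b^*$. The number of factors $\Delta_{12}$ is odd, and all other factors are nonnegative. The coefficient is thus strictly negative unless $\Delta_{12}=0$. This proves the strict inequality.

Finally we exclude $\Delta_{12}=0$ for a solution of Eq. (18) with $\phi\ne0$. We may take $\phi>0$. If $\Delta_{12}=0$, then $Z$ is a nonconstant entire function of $\eta\bar\eta$. Its order is at most $2/3$ by Sec. II A, and its zeros $-x_j$ are negative by Lemma 1. Hadamard's factorization gives

$$\frac\phi{\tilde h}=T\sum_j\frac1{x_j+\tilde h^2},$$

which is strictly decreasing in $\tilde h$. Hence

$$\int(C_{11}+C_{12})\,d\tau=\frac{\partial\phi}{\partial\tilde h}<\frac\phi{\tilde h}\le\chi_\perp ,$$

so $C_{12}\ne0$. This contradicts $\Delta_{12}=t^2C_{12}$.

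The inequality (20) is therefore strict. With $\tilde h=t\phi$ it reads $t\chi_\perp>1$, in conflict with Eq. (19). ∎

The obstruction is thus a property of the $z=\infty$ equations themselves and persists with an exact solver. If their iteration converges to a superfluid fixed point in $\mathcal P$, that fixed point lies on the wrong sheet. For a condensate coupling $\tilde h=J\phi$ the same argument gives $t\chi_\perp>t/J$. This produces a contradiction only for $J\le t$, in agreement with Theorem 2, where $J$ far exceeds the bandwidth.

## IV. Summary

We have extended the first-order strong-coupling solver of Ref. [6] to a convergent solution of the bosonic impurity problem. After resummation of the static term, the expansion is controlled by the single parameter $\chi\|\Delta\|$, uniformly in the interaction, filling, condensate field and temperature. On Bethe lattices with $z\ge z_0$ it solves the B-DMFT equations throughout the phase diagram, and each further order gains a factor $O(1/z)$. On the $z=\infty$ Bethe lattice, exact iteration from the atomic limit cannot produce a physical superfluid solution.

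These results have the following limits.

- The constants $K$ and $z_0$ have not been evaluated, and the proof does not reach $z=6$.
- Theorem 1 holds for any lattice, but Theorem 2 does not cover hypercubic lattices, where the condensate level lies at the band edge.
- The errors (16) refer to fixed $h$. We have not shown that the root of $\rho(h)=1$ is unique.
- Theorem 3 does not exclude solutions outside $\mathcal P$. It also does not locate the temperature below which the iteration of Eq. (18) ceases to find a superfluid fixed point.

## Appendix: Proof of Lemma 3

By continuity we may assume $h>0$. Let $\nu>0$ be the unique solution of $U(\nu-\frac12)-\mu=h/\sqrt\nu$. Put $s=h/\sqrt\nu$ and $d=b-\sqrt\nu$. Up to a constant, $H_0$ equals

$$H_1=\tfrac U2(n-\nu)^2+s\,d^\dagger d .$$

Define $\omega=\max(s,U,\sqrt{Us\nu})$. We distinguish three cases and associate a number $\sigma_*^2$ with each.

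1. $\omega=s$, with $\sigma_*^2=1$.
2. $\omega=U$, with $\sigma_*^2=\nu+1$.
3. $\omega=\sqrt{Us\nu}$, with $\sigma_*^2=\omega/s=\nu/\ell^2$, where $\ell^2=\omega/U$. In this case $1\le\ell^2\le\nu$.

### 1. Number of low-lying states

The ground state energy of $H_1$ is $\lesssim\omega$. In case 1 use the coherent state $|\sqrt\nu\rangle$ as a trial state, and in case 2 the number state nearest to $\nu$. In case 3 take $\psi_n\propto\max(\ell-|n-\nu|,0)$. From

$$(d\psi)_n=\sqrt{n+1}\,(\psi_{n+1}-\psi_n)+(\sqrt{n+1}-\sqrt\nu)\,\psi_n ,$$

its energy is $\lesssim U\ell^2+s\nu/\ell^2+s\ell^2/\nu\lesssim\omega$.

Next, $\operatorname{Tr}e^{-H_1/2\omega}\lesssim1$. In case 1 this follows from $H_1\ge s\,d^\dagger d$, and in case 2 from $H_1\ge\frac U2(n-\nu)^2$. In case 3 put $u=s/2\omega\le\frac12$ and use the coherent-state representation

$$e^{-ud^\dagger d}=e^u\int\frac{d^2\alpha}\pi\,e^{-(e^u-1)|\alpha-\sqrt\nu|^2}|\alpha\rangle\langle\alpha| .$$

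Since $|\alpha-\sqrt\nu|^2\ge\nu\sin^2(\arg\alpha)$, the angular integral gives $\langle n|e^{-ud^\dagger d}|n\rangle\lesssim(u\nu)^{-1/2}\lesssim1/\ell$. Also $\sum_ne^{-U(n-\nu)^2/4\omega}\lesssim\ell$. The Golden–Thompson inequality proves the claim.

Combining the two estimates,

$$\operatorname{Tr}e^{-\beta'(H_0-E_0)}\lesssim1\qquad\text{for }\beta'\ge1/(2\omega). \tag{A1}$$

It follows that $\langle H_1\rangle\lesssim\omega$ in the ground state and at all $T\le\omega$. Using $Y^2\le4d^\dagger d+2$ and $Y^2\le4n+2$, we obtain in these states

$$\langle(n-\nu)^2\rangle\lesssim\omega/U,\qquad\langle Y^2\rangle\lesssim\sigma_*^2 . \tag{A2}$$

### 2. The gap

Let $\psi_n>0$ be the ground state and $\gamma$ the gap. Put

$$\pi_n=\psi_n^2,\qquad r_n=\sqrt{n+1}\,\psi_{n+1}/\psi_n .$$

Apply the construction of Lemma 1 to $e^{-\tau H_0}|0\rangle$ and let $\tau\to\infty$. It shows that $\sum_n\psi_nx^n/\sqrt{n!}$ is a limit of polynomials with only real zeros. By Turán's inequalities for such functions [19], $r_n$ is nonincreasing. In particular $\pi$ is log-concave, and

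$$\langle n(n-1)\rangle=\sum_n\pi_n\,n\,r_n^2\le\langle n\rangle^2,\qquad\text{so}\qquad\operatorname{Var}n\le\langle n\rangle .$$

Let $m$ be a median of $\pi$. By log-concavity, $\pi_n^{-1}\sum_{k\ge n}\pi_k$ is nonincreasing and $\pi_n^{-1}\sum_{k\le n}\pi_k$ is nondecreasing. This has two consequences. First, the tail beginning at $n$ and pointing away from $m$ has mass at most $\pi_n/\pi_m$. Second,

$$\pi_m\ge\tfrac12\max_n\pi_n\gtrsim(1+\operatorname{Var}n)^{-1/2}.$$

The median differs from the mean by at most one standard deviation. Using $\operatorname{Var}n\le\langle n\rangle$ in case 1, and Eq. (A2) in cases 2 and 3, we find

$$(m+1)\pi_m^2\gtrsim\sigma_*^2 . \tag{A3}$$

The gap is the minimum of $h\sum_nc_n(f_{n+1}-f_n)^2/\operatorname{Var}_\pi f$ over functions $f$, where

$$c_n=\pi_nr_n=\pi_{n+1}(n+1)/r_n .$$

The ground-state order parameter is $\phi_g=\sum_nc_n$. Summing only over one side of the median gives $\phi_g\ge r_m/2$ and, if $m\ge1$, $\phi_g\ge m/(2r_{m-1})$. Since $r_n$ is monotone,

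$$c_n\ge\frac{m+1}{2\phi_g}\,\pi_{n+1}\quad(n\ge m),\qquad c_n\ge\frac{m+1}{4\phi_g}\,\pi_n\quad(n<m).$$

We now use a Hardy inequality, as is customary for log-concave measures [21]. Put $g_n=f_n-f_m$. Summation by parts, the tail bound, and $g_n^2-g_{n-1}^2\le2g_n(g_n-g_{n-1})$ give

$$\sum_{n>m}\pi_ng_n^2\le\frac2{\pi_m}\sum_{n>m}\pi_n|g_n||f_n-f_{n-1}| .$$

By the Cauchy–Schwarz inequality, the left-hand side is at most $4\pi_m^{-2}\sum_{n>m}\pi_n(f_n-f_{n-1})^2$. The same argument applies to $n<m$. With $\chi_g=\phi_g/h$ we conclude that

$$\gamma\chi_g\ge\tfrac1{16}(m+1)\pi_m^2\gtrsim\sigma_*^2 . \tag{A4}$$

### 3. Low temperatures, $T\le\omega$

All terms in the spectral representation of $\chi$ are nonnegative. Keeping those which involve the ground state, and using Eqs. (A1) and (A4), gives

$$\chi\ge\theta^{-1}(1-e^{-\beta\gamma})\chi_g\gtrsim\sigma_*^2\min(\beta,1/\gamma).$$

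By Eq. (A2), $\Xi\lesssim\max(1,\beta\gamma)$. Equation (A1) at $\beta'=\beta/2$ also gives $\theta-1\lesssim e^{-\beta\gamma/2}$. These two bounds prove the lemma for $T\le\omega$, provided $c_1$ is large enough.

### 4. High temperatures, $T\ge\omega$

It suffices to show that $\sigma^2\lesssim T\chi$. Then $\Xi$ is bounded, and the hypothesis of the lemma cannot hold for large $c_1$.

Put $\bar n=\langle n\rangle_0$. The double commutator is

$$\Lambda=\langle[Y,[H_0,Y]]\rangle_0=U\langle4n+b^2+b^{\dagger2}\rangle_0-2\mu\lesssim U\bar n+T,$$

where we used $-\mu\le s+U/2$. In the spectral representation of $\sigma^2$, apply $\frac E2\coth\frac{\beta E}2\le T+\frac{|E|}2$ and the Cauchy–Schwarz inequality. This gives a weak form of the Falk–Bruch inequality [22],

$$\sigma^2\le2T\chi+\sqrt{\chi\Lambda/2}. \tag{A5}$$

Since $C^{(0)}_{12}\le0$, we also have $\sigma^2\ge2(\bar n-\phi_0^2)+1$. If $U\bar n\le4T$ or $\phi_0^2\le\bar n/2$, it follows that $\Lambda\lesssim T\sigma^2$. Equation (A5) then yields $\sigma^2\lesssim T\chi$.

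It remains to treat $U\bar n>4T$ with $\phi_0^2>\bar n/2$. The Gibbs weights $p_k$ of the eigenstates of $H_0$ obey $\beta p_k(E_k-E_l)\le p_l-p_k$. Multiplying by $|\langle l|b|k\rangle|^2$ and summing gives, at any temperature,

$$U\langle n(n-1)\rangle_0-\mu\bar n-h\phi_0=\langle b^\dagger[b,H_0]\rangle_0\le T. \tag{A6}$$

With $\phi_0\le\sqrt{\bar n}$ this implies

$$U\bar n\,(\bar n-\nu-\tfrac12)+s(\bar n-\sqrt{\nu\bar n})\le T .$$

Hence $\bar n\le\nu+\frac34$. Because $\bar n>4$, this gives $\bar n\le2\nu$. Finally $\chi=\phi_0/(s\sqrt\nu)$, so

$$\Lambda/\chi\lesssim Us\sqrt{\nu\bar n}\lesssim Us\nu\le T^2 .$$

Equation (A5) again gives $\sigma^2\lesssim T\chi$. ∎
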